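\documentclass[12pt]{amsart}

\usepackage[centertags]{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\def\RR{\mathbb R}
\def\A{\mathcal A}
\def\into{\longrightarrow}

\title{A short proof of Schmerl's theorem \\ on algebraic hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Schmerl proved that, for infinite $\kappa$, an algebraic hypergraph is
$\kappa$-colorable iff all the template hypergraphs that it contains are, and he
found the chromatic numbers of the latter. We give short, self-contained proofs of
both results. No field theory, quantifier elimination or cell decomposition is used;
the main tools are Zorn's Lemma and the implicit function theorem. The same proof
works for hypergraphs defined by real analytic equations.
\end{abstract}

\maketitle

Let $p(x_0,x_1,\ldots,x_{k-1})$ be a real polynomial in which each $x_i$ stands for a
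point of $\RR^n$. How many colors are needed to color $\RR^n$ so that $p=0$ has no
solution in $k$ distinct points of one color? When countably many are enough, $p$ is
called {\it avoidable}. Schmerl showed in \cite{iso} that $\|x-y\|^2-\|y-z\|^2$ is
avoidable in every dimension, and in \cite{avoid} he characterized the avoidable
polynomials. The answer can depend on the size of the continuum. For instance,
$x+y-z-w$ is avoidable on $\RR$ iff $2^{\aleph_0}=\aleph_1$, and Fox \cite{fox} has a
similar linear example for each of the bounds $2^{\aleph_0}\leq\aleph_m$, $m<\omega$.

The question is best put in terms of hypergraphs. For $2\leq k<\omega$, a
$k$-{\it hypergraph} $H$ consists of a nonempty set of {\it vertices} and a family of
$k$-element sets of vertices, its {\it edges}. A coloring of the vertices is
{\it proper} if no edge is monochromatic, and the {\it chromatic number} $\chi(H)$ is
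the least number of colors in a proper coloring. The {\it zero hypergraph} of a
function $p:(\RR^n)^k\into\RR$ has vertex set $\RR^n$, and a $k$-element set is an
edge if it can be listed as $a_0,\ldots,a_{k-1}$ with $p(a_0,\ldots,a_{k-1})=0$. The
zero hypergraphs of polynomials are called {\it algebraic}. The main theorem of
\cite{alg}, which is Theorem~2.3 below, says that the only obstructions to coloring an
algebraic hypergraph with a given infinite number of colors are certain very simple
hypergraphs built from templates.

The proof in \cite{alg}, which is followed again in \cite[Theorem~1.2]{rem}, starts
from a transcendence basis of $\RR$ over a real closed subfield and rests on two facts
of semialgebraic geometry. The first is that each point is the value, at its support
in the basis, of a suitable analytic ``determining function.'' This is asserted in
\cite{alg}, and a proof by cell stratification is sketched in
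\cite[Lemma~3.1.0]{dec}. The second is that a definable analytic function on a box
that vanishes at one algebraically independent tuple vanishes everywhere. In
\cite{alg} a form of this is quoted from \cite[Lemma~2.4]{avoid}; the proof in
\cite[Lemma~1.6]{dec} combines the structure of semialgebraic sets with analytic
continuation. A further argument is needed to turn immersions into embeddings.

We keep Schmerl's plan of covering $\RR^n$ by countably many parametrized pieces and
coloring the parameters. What we change is the notion of independence:
{\em the second fact is taken as its definition}. That fact then needs no proof, and
the passage from immersions to embeddings is an instance of it. The first fact is
obtained directly from the maximality of an independent set, by differentiating until
the implicit function theorem applies. No structure theory for definable sets is left
in the argument. Consequently it applies unchanged to real analytic $p$, an extension
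that we have not found in the literature. Independence with respect to a family of
analytic functions closed under differentiation and implicit definition is not a new
idea. It is familiar in model theory, for example from Wilkie \cite{wil}, and
differentiating down to a simple zero is a standard device.

Notation and two facts from analysis are collected in \S0. The chromatic numbers of
template hypergraphs are computed in \S1. The main theorem is proved in \S2; that
proof uses the definitions of \S1 but none of its results.

\bigskip

{\bf \S0.\@ Preliminaries.} An ordinal is identified with the set of smaller ordinals,
and the entries of a $d$-tuple $x$ are $x_0,\ldots,x_{d-1}$. For a finite or infinite
cardinal $\kappa$, the next cardinal is $\kappa^+$, and $\kappa^{+m}$ is the result of
taking the next cardinal $m$ times. A $\kappa$-{\it coloring} is one with at most
$\kappa$ colors. An {\it embedding} of one $k$-hypergraph into another is a one-to-one
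map of vertices that carries edges to edges. If there is one, the second hypergraph
{\it contains} the first.

A {\it box} in $\RR^d$ is a product of $d$ nonempty open intervals, its {\it sides}.
It is {\it rational} if all their endpoints are rational numbers. The one-point space
$\RR^0$ counts as a rational box. We need two textbook facts about real analytic
functions (see \cite[Chaps.\@ 1 \& 2]{kp}).

\begin{itemize}
\item[(A)] If an analytic function on an open interval is not identically $0$, then
each of its zeros has finite order.

\item[(B)] (Implicit function theorem.) Let $h(x,y)$ be real-valued and analytic near
$(t,a)\in\RR^d\times\RR$, with $h(t,a)=0$ and $(\partial h/\partial y)(t,a)\neq0$. Then
$(t,a)$ lies in a rational box $B\times J$ within which the zero set of $h$ is the
graph of an analytic function $f:B\into J$.
\end{itemize}

As in \cite{alg}, {\it semialgebraic} means first-order definable, with parameters, in
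$(\RR,+,\times,<)$. Given a function $F:\RR^\ell\into\RR^m$, let $\A(F)$ be the set of
all analytic functions, from a box into some $\RR^n$, whose graphs are definable
without parameters in $(\RR,+,\times,<,F)$. This set is countable, since there are only
countably many formulas. If $F$ is semialgebraic, then so is every member of $\A(F)$.
We will form new members of $\A(F)$ from old ones by composing, subtracting, taking
components or tuples, differentiating, permuting or identifying variables, giving a
variable a rational value, restricting to a rational box, and applying (B). In each
case the construction is itself a first-order definition.

\bigskip

{\bf \S1.\@ Template Hypergraphs.} The following notions are from \cite{alg}. Let
$1\leq d<\omega$ and $2\leq k<\omega$. A $d$-{\it dimensional} $k$-{\it template} is a
$k$-element set $P$ of $d$-tuples. Another such template $Q$ is a
{\it homomorphic image} of $P$ if there is a bijection $\pi:P\into Q$ such that
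$x_j=y_j$ implies $\pi(x)_j=\pi(y)_j$, for all $x,y\in P$ and $j<d$. For
$X=X_0\times\cdots\times X_{d-1}$, the {\it template hypergraph} $L(X,P)$ has vertex
set $X$, and its edges are the homomorphic images of $P$ that are subsets of $X$. Up to
isomorphism, it is unchanged if each $X_j$ is replaced by a set of the same
cardinality. It depends on $P$ only through the pattern of equalities $x_j=y_j$, so
for given $X$ and $k$ there are only finitely many such hypergraphs.

A set $I\subseteq d$ is a {\it distinguisher} for a set $A$ of $d$-tuples if any two
members of $A$ that agree on $I$ are equal. The least size of a distinguisher for a
template $P$ is denoted by $e(P)$. Note that $e(P)\geq1$, and that a distinguisher for
a homomorphic image of $P$ is also one for $P$.

\bigskip

{\sc Theorem 1.1} (\cite[Theorem~1.1]{alg}): {\em For each $d$-dimensional
$k$-template $P$, the chromatic number of $L(\RR^d,P)$ is the least cardinal $\kappa$
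satisfying $\kappa^{+(e(P)-1)}\geq2^{\aleph_0}$.}

\bigskip

There is one lemma for each inequality. The first is a variant of the decompositions
of Kuratowski \cite{kur} and Sierpi\'nski \cite{sie}, as is the lemma of Komj\'ath
quoted in \cite{alg}. In the form given here it handles all templates at once, so no
reduction to a special class of templates is needed.

\bigskip

{\sc Lemma 1.2}: {\em If $\kappa$ is infinite and $|X|\leq\kappa^{+m}$, then $X^d$ has
a $\kappa$-coloring in which every color class has a distinguisher of size at most
$m$.}

\bigskip

{\it Proof}. If $m=0$, give all tuples different colors. Assume the lemma for $m$, and
let $|X|\leq\kappa^{+(m+1)}$. Well-order $X$ so that each set $Y_x=\{y\in X:y\leq x\}$
has size at most $\kappa^{+m}$. Choose colorings $\varphi_x:(Y_x)^d\into\kappa$ as in
the lemma, and a distinguisher of size at most $m$ for each of their classes. Give
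$t\in X^d$ the color $\langle j,\alpha,I\rangle$, where $t_j$ is a largest entry of
$t$, $\alpha=\varphi_{t_j}(t)$, and $I$ is the distinguisher chosen for the class of
$t$ under $\varphi_{t_j}$. Two tuples of this color that agree at $j$ lie in the same
class of the same $\varphi_x$; if they also agree on $I$, they are equal. So
$I\cup\{j\}$ is a distinguisher for this color class. \qed

\bigskip

The second lemma, with its usual proof, is the theorem of Erd\H{o}s and Hajnal
recorded in \cite[Lemma~1.1]{avoid}, together with its finite analogue. Given $k$ and
a cardinal $\kappa\geq1$, define cardinals by $\lambda_0=\kappa$ and
$\lambda_{m+1}=(k\cdot\kappa\cdot\lambda_m^{km})^+$. They increase with $m$, they are
finite if $\kappa$ is finite, and otherwise $\lambda_m=\kappa^{+m}$.

\bigskip

{\sc Lemma 1.3}: {\em Every $\kappa$-coloring of the $m$-tuples from $\lambda_m$ is
constant on some product $K_0\times\cdots\times K_{m-1}$ of $k$-element sets.}

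\bigskip

{\it Proof}. This is trivial for $m=0$. Assume it for $m$, and let $\varphi$ be a
$\kappa$-coloring of the $(m+1)$-tuples from $\lambda_{m+1}$. For each
$x<\lambda_{m+1}$, the coloring $t\mapsto\varphi(t,x)$ is constant on a product of $m$
$k$-element subsets of $\lambda_m$. There are at most $\kappa\cdot\lambda_m^{km}$
possibilities for the product and its color, so one of them occurs for $k$ values of
$x$. Let these values form $K_m$. \qed

\bigskip

{\it Proof of Theorem~1.1}. Let $e=e(P)$. If $\kappa^{+(e-1)}\geq2^{\aleph_0}$, then
$\kappa$ is infinite, and Lemma~1.2 gives a $\kappa$-coloring of $\RR^d$ whose classes
have distinguishers of size less than $e$. No such class includes a homomorphic image
of $P$, so the coloring is proper.

Now let $\kappa\geq1$ and $\kappa^{+(e-1)}<2^{\aleph_0}$, so that
$\lambda_e\leq2^{\aleph_0}$. We may suppose that $\{0,\ldots,e-1\}$ is a distinguisher
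for $P$. By Lemma~1.3, any $\kappa$-coloring of $\RR^d$ is constant on some set
$K_0\times\cdots\times K_{e-1}\times\{0\}^{d-e}$ with each $|K_j|=k$. Map the $j$-th
entries of the members of $P$ injectively into $K_j$ for $j<e$, and to $0$ for
$j\geq e$. The resulting map is one-to-one on $P$, and its image is a monochromatic
edge. \qed

\bigskip

{\bf \S2.\@ Generic Sets and Algebraic Hypergraphs.} One more definition from
\cite{alg} is needed to state the main theorem. A function on a box $B\subseteq\RR^d$
is {\it one-to-one in each coordinate} if it takes different values at any two points
that differ in exactly one entry. Let $H$ be a $k$-hypergraph on $\RR^n$ and $P$ a
$d$-dimensional $k$-template. An {\it immersion} of $L(B,P)$ into $H$ is a
semialgebraic analytic function $f:B\into\RR^n$ that is one-to-one in each coordinate
and that maps each edge on which it is one-to-one onto an edge of $H$. If there is one,
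then $L(B,P)$ is {\it immersible} in $H$. For rational $B$, this implies that
$L(\RR^d,P)$ is immersible in $H$: compose $f$ in each variable with a bijection
$x\mapsto c+rx/\sqrt{1+x^2}$ from $\RR$ onto the corresponding side.

For the next two lemmas, fix $F$ and write $\A=\A(F)$. Call $T\subseteq\RR$
{\it generic} if
\begin{quote}
{\em every member of $\A$ that vanishes at some tuple of distinct elements of $T$ is
identically $0$.}
\end{quote}
The empty set is generic, and so is the union of a chain of generic sets. By Zorn's
Lemma, we can fix a maximal generic set $T$. The first lemma only rephrases the
definition so as to allow repeated entries.

\bigskip

{\sc Lemma 2.1}: {\em Let $B\subseteq\RR^d$ be a box and $g\in\A$ a function on
$B^\ell$. Let $T_0,\ldots,T_{d-1}$ be pairwise disjoint subsets of $T$, and suppose
that $g(t^0,\ldots,t^{\ell-1})=0$, where each
$t^i\in B\cap(T_0\times\cdots\times T_{d-1})$. Then $g(s^0,\ldots,s^{\ell-1})=0$ for
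all $s^0,\ldots,s^{\ell-1}\in B$ such that $t^i_j=t^{i'}_j$ always implies
$s^i_j=s^{i'}_j$.}

\bigskip

{\it Proof}. In $g(x^0,\ldots,x^{\ell-1})$, identify the variables $x^i_j$ and
$x^{i'}_j$ whenever $t^i_j=t^{i'}_j$. Since the $T_j$ are disjoint, the resulting
member of $\A$ vanishes at a tuple of distinct elements of $T$. So it is identically
$0$. \qed

\bigskip

{\sc Lemma 2.2}: {\em Every $a\in\RR^n$ has the form $f(t)$, where $t$ is a tuple from
$T$, $f\in\A$ is one-to-one in each coordinate, and the domain of $f$ is a rational box
with pairwise disjoint sides. In particular, $|T|=2^{\aleph_0}$.}

\bigskip

{\it Proof}. We first write a single real $a$ as $f(t)$ with $f\in\A$ and $t$ from $T$.
If $a\in T$, use the identity function. If not, then $T\cup\{a\}$ is not generic, while
$T$ is. So $g(t,a)=0$ for some tuple $t$ of distinct elements of $T$ and some
real-valued $g(x,y)\in\A$ that is not identically $0$. By continuity, there is a
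rational $q$ for which $g(x,q)$ is not identically $0$, and then $g(t,q)\neq0$ since
$T$ is generic. By (A), the function $y\mapsto g(t,y)$ has a zero of some finite order
$r\geq1$ at $a$. Applying (B) to $h=\partial^{r-1}g/\partial y^{r-1}$ gives $f\in\A$
with $f(t)=a$.

Now let $a\in\RR^n$. Treating each entry of $a$ in this way, with separate variables,
we get $a=f(t)$ with $f\in\A$ and $t\in T^d$. Choose such a representation with $d$
least. The entries of $t$ are distinct, or else two variables could be identified. No
$\partial f/\partial x_j$ is identically $0$, or else $x_j$ could be given a rational
value. Since $T$ is generic, it follows that $(\partial f/\partial x_j)(t)\neq0$ for
each $j<d$. Restrict $f$ to a rational box around $t$ so small that its sides are
disjoint and each $\partial f/\partial x_j$ has a component with no zero in it. By
Rolle's Theorem, $f$ is now one-to-one in each coordinate.

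Finally, as $\A$ is countable, $2^{\aleph_0}\leq|T|+\aleph_0$. \qed

\bigskip

{\sc Theorem 2.3} (\cite[Theorem~2.2]{alg}): {\em For an algebraic $k$-hypergraph $H$
and an infinite cardinal $\kappa$, these conditions are equivalent$:$

\begin{itemize}
\item[$(1)$] $\chi(H)\leq\kappa;$

\item[$(2)$] $\chi(L(\RR^d,P))\leq\kappa$ for all $d$ and all $d$-dimensional
$k$-templates $P$ such that $H$ contains $L(\RR^d,P);$

\item[$(3)$] $\chi(L(\RR^d,P))\leq\kappa$ for all $d$ and all $d$-dimensional
$k$-templates $P$ such that $L(\RR^d,P)$ is immersible in $H$.
\end{itemize}}

\bigskip

{\it Proof}. $(1)\Longrightarrow(2)$: A proper coloring pulls back along an embedding.

\smallskip

$(2)\Longrightarrow(3)$: Given an immersion $f$ of $L(\RR^d,P)$ into $H$, we show that
$H$ contains $L(\RR^d,P)$. Take $F=f$, split $T$ into sets $T_0,\ldots,T_{d-1}$ of size
$2^{\aleph_0}$, and let $X=T_0\times\cdots\times T_{d-1}$. Suppose that $t,u\in X$,
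$f(t)=f(u)$ and $t_j\neq u_j$. Let $v$ result from $t$ by changing $t_j$ to $u_j$. Then
$v$ agrees with $t$ wherever $u$ does, so Lemma~2.1, applied to $f(x)-f(y)$, gives
$f(t)=f(v)$. This is impossible, as $t$ and $v$ differ in exactly one entry. Hence $f$
is one-to-one on $X$, so it embeds $L(X,P)\cong L(\RR^d,P)$ into $H$.

\smallskip

$(3)\Longrightarrow(1)$: Let $H$ be the zero hypergraph of the polynomial $p$, and take
$F=p$. By Lemma~2.2, $\RR^n$ is covered by countably many sets $f[B\cap T^d]$, where
$f:B\into\RR^n$ is as in that lemma. Different sets can use different colors, so it is
enough to $\kappa$-color one of them with no monochromatic edge. If $d=0$, the set is a
single point, so assume that $d\geq1$.

Let $\mathcal P$ be the set of $k$-element sets $P\subseteq B\cap T^d$ for which $f[P]$
is an edge of $H$. List any $P\in\mathcal P$ as $t^0,\ldots,t^{k-1}$ so that
$$
p(f(t^0),\ldots,f(t^{k-1}))=0.
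$$
The sides of $B$ are disjoint, so by Lemma~2.1 this equation also holds for every edge
of $L(B,P)$, listed in the corresponding order. Thus $f$ is an immersion of $L(B,P)$
into $H$, and (3) gives $\chi(L(B,P))\leq\kappa$.

Only finitely many hypergraphs $L(B,P)$ arise in this way. The product of proper
$\kappa$-colorings of them is a $\kappa$-coloring $\theta$ of $B$ that is proper for
all of them. In particular, $\theta$ is constant on no $P\in\mathcal P$, since $P$ is
an edge of $L(B,P)$. For each point of $f[B\cap T^d]$, choose a preimage in
$B\cap T^d$ and give the point the $\theta$-color of that preimage. The chosen
preimages of the points of an edge form a member of $\mathcal P$, so no edge is
monochromatic. \qed

\bigskip

Together, the two theorems give Schmerl's formula for the chromatic number.

\bigskip

{\sc Corollary 2.4}: {\em Let $H$ be an algebraic $k$-hypergraph. If no $L(\RR^d,P)$ is
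immersible in $H$, then $\chi(H)\leq\aleph_0$. Otherwise, let $e$ be the least $e(P)$
for which $L(\RR^d,P)$ is immersible in $H$. Then $\chi(H)$ is the least $\kappa$
satisfying $\kappa^{+(e-1)}\geq2^{\aleph_0}$.}

\bigskip

{\it Proof}. In the first case, (3) holds vacuously for $\aleph_0$. In the second,
this $\kappa$ is infinite, and by Theorem~1.1 it is the largest chromatic number of an
immersible $L(\RR^d,P)$. So $\chi(H)\leq\kappa$ by $(3)\Longrightarrow(1)$, and
$\chi(H)\geq\kappa$ by the proof of $(2)\Longrightarrow(3)$. \qed

\bigskip

The last corollary comes from the proof of Theorem~2.3 rather than from its statement.

\bigskip

{\sc Corollary 2.5}: {\em If the word ``semialgebraic'' is deleted from the definition
of an immersion, then Theorem~2.3 and Corollary~2.4 hold for the zero hypergraph of any
real analytic function $p:(\RR^n)^k\into\RR$.}

\bigskip

{\it Proof}. Lemmas~2.1 and~2.2 hold for every $F$. The assumption that $p$ is a
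polynomial served only to make the members of $\A(p)$ semialgebraic, and it was never
used that a given immersion is semialgebraic. \qed

\bigskip

{\sc Remark 2.6}: When $F$ is a polynomial, \cite[Lemma~1.6]{dec} shows that the
maximal generic sets are exactly the transcendence bases of $\RR$ over the field
generated by its coefficients. The saving in the proof above is that this never has to
be known. For other $F$ the notions differ: a transcendence basis may contain both $t$
and $\exp(t)$, whereas a set that is generic for $F=\exp$ cannot.

\end{document}
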